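\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,float,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Three-step nested Hilbert schemes]{Three-step nested Hilbert schemes of surfaces can be reducible and non-reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nested Hilbert scheme of chains $Z_1\subset\ldots\subset Z_d$ of finite subschemes of a smooth complex surface is known to be irreducible for $d\leq2$, and to be reducible in general for $d\geq4$. I settle the remaining case. For $d=3$ it can be reducible, and it can have a generically non-reduced component. Both phenomena therefore begin at exactly three steps. Reducibility is proved by splitting ADHM data into weight spaces for a circle action and computing an equivariant character. The same calculation finds the threshold for nested Quot schemes of every rank. Non-reducedness is proved by descending to a minimal reducible example.
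\end{abstract}

\maketitle

\section{Outline}

Let $S$ be a smooth connected quasi-projective surface over $\C$, and let $\n=(n_1\leq\ldots\leq n_d)$ be non-negative integers. The nested Hilbert scheme $S^{[\n]}$ parametrises chains
\[
Z_1\subset Z_2\subset\ldots\subset Z_d\subset S
\]
in which $Z_i$ has length $n_i$. The chains with $Z_d$ reduced form a smooth irreducible open set of dimension $2n_d$. The basic question is for which $d$ this open set is always dense, and what the other components look like when it is not.

For $d=1$, Fogarty \cite{Fog} proved that $S^{[\n]}$ is smooth and irreducible. For $d=2$, it is irreducible by a theorem of Gangopadhyay, Rasul and Sebastian \cite{GRS}. Ryan and Taylor \cite{RT} found reducible examples with $d\geq22$, and Ramkumar and Sammartano \cite{RS} with $d\geq5$. Giovenzana, Giovenzana, Graffeo and Lella \cite{GGGL} then reached $d=4$, and obtained generically non-reduced components for $d=5$ by adding a subscheme of length one to the chain. To my knowledge, irreducibility was open for $d=3$, and reducedness was open for $d=3$ and $d=4$. I answer these questions here.

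\begin{table}[H]
\small
\begin{tabular}{|c|c|c|}
\cline{2-3}
\multicolumn{1}{c|}{} & reducible examples & generically non-reduced components\\
\hline
$d\leq2$ & no \cite{Fog,GRS} & no \cite{Fog,GRS}\\
\hline
$d=3$ & yes (Theorem \ref{thm:red}) & yes (Theorem \ref{thm:nonred})\\
\hline
$d=4$ & yes \cite{GGGL} & yes (Theorem \ref{thm:nonred})\\
\hline
$d\geq5$ & yes \cite{RS} & yes \cite{GGGL}\\
\hline
\end{tabular}
\medskip
\caption{Nested Hilbert schemes of a surface}
\end{table}

My starting point is the treatment of hyperbolic monopoles by Chan \cite{Chan}, which extends that of Braam and Austin \cite{BA}. There, circle-invariant ADHM matrices are split into blocks along an interval of weights. The blocks satisfy a difference equation, their sizes jump along the interval, and an equivariant character keeps track of the jumps.

I apply this decomposition to the ADHM data of finite subschemes. The character shows that a jump of size $e$ costs $e^2/2$ moduli. Spreading one large jump over a short interval therefore gives families of ideals which have nearly maximal dimension and yet lie between two nearby powers of the maximal ideal. Three such families can be stacked to exceed the dimension $2n_3$.

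Two ingredients of this construction are not new. In rank one, the dimension count recovers a formula of Brian\c{c}on and Iarrobino \cite{Bri,Iar77}. The device of trapping ideals between powers of the maximal ideal goes back to Iarrobino \cite{Iar72}, and was used for nested schemes in \cite{RS} and \cite{GGGL} with gaps of one and two powers.

For non-reducedness with $d=3$, there is no spare step in which to put a subscheme of length one. Instead, I shorten $Z_1$ as far as reducibility allows. This produces an extra component of dimension at most $2n_3+1$. If that component were generically reduced, two pairs of commuting blocks in its ADHM data would have very small centralisers. I determine the shape of such pairs and show that they do not have enough moduli.

\section{Nested Schemes and ADHM Data}

Write $R=\C[x,y]$ and $\m=(x,y)$. Let $M$ be a non-zero $R$-module of finite length supported at the origin. Its socle $\soc M$ is the subspace killed by $\m$. The module is \emph{cyclic} if $\dim M/\m M=1$ and \emph{cocyclic} if $\dim\soc M=1$. Passing to the dual vector space $M^*$ exchanges the two notions.

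The nested Quot scheme $Q_N^{\n}(S)$ parametrises chains of subsheaves
\[
\mathcal{O}_S^N\supset I_1\supset\ldots\supset I_d
\]
in which $I_i$ has colength $n_i$. Thus $Q_1^{\n}(S)=S^{[\n]}$. The \emph{support} of a chain is that of $\mathcal{O}_S^N/I_d$. The chains supported at $n_d$ distinct points form the quotient of an open subset of $(S\times\mathbb{P}^{N-1})^{n_d}$ by a free action of a finite group. Their closure is the \emph{principal component}, of dimension $(N+1)n_d$. An irreducible component is \emph{elementary} if each of its chains is supported at one point.

Let $P_N^{\n}\subset Q_N^{\n}(\C^2)$ be the closed set of chains supported at the origin. I omit $N$ when it is $1$. The following facts will be used.

\begin{enumerate}
\item[(F1)] For $n\geq1$, $P^n$ is irreducible of dimension $n-1$, and its general point $I$ has $R/I\cong\C[z]/(z^n)$ \cite{Bri}. More generally, $\dim P_N^n=Nn-1$ and $Q_N^n(S)$ is irreducible \cite{EL}.
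\item[(F2)] For $I\in P^n$ with $n\geq1$, $\dim\soc(R/I)=\dim(I/\m I)-1$. This follows from the Hilbert--Burch resolution; see \cite{ES}.
\item[(F3)] A chain supported at $s$ points splits into $s$ chains, whose length vectors $\n^{(1)},\ldots,\n^{(s)}$ add up to $\n$. Near this chain, $Q_N^{\n}(S)$ is analytically isomorphic to the product of the corresponding germs of the schemes $Q_N^{\n^{(j)}}(\C^2)$. In particular, the chains which split with these length vectors form a set of dimension
\[
\sum_{j=1}^s\left(2+\dim P_N^{\n^{(j)}}\right).
\]
\end{enumerate}

A quotient $V$ of $R^N$ of finite length is described by \emph{ADHM data} $(\alpha_1,\alpha_2,\iota)$ \cite{Nak}. Here $\alpha_1,\alpha_2\in\End_\C(V)$ give the action of $x$ and $y$, the image of $\iota:\C^N\to V$ generates $V$ under this action, and
\begin{equation}\label{eq:ADHM}
[\alpha_1,\alpha_2]=0.
\end{equation}
This is the complex ADHM equation with one of the two framing maps equal to zero. Two sets of data define the same submodule of $R^N$ exactly when they are conjugate under $\mathrm{GL}(V)$.

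For a module $M$ of finite length, put
\[
\delta(M)=\dim\End_R(M)-\dim M.
\]
This number is additive over the points of the support, and is an upper semicontinuous function of the commuting pair defining $M$. The modules supported at $\dim M$ distinct points are dense among commuting pairs \cite{MT}, so $\delta(M)\geq0$.

\begin{prop}\label{prop:tangent}
The Zariski tangent space $T$ of $(\C^2)^{[a,b,c]}$ at $I_1\supset I_2\supset I_3$ satisfies
\[
\dim T\geq2c+\delta(I_1/I_2)+\delta(I_2/I_3).
\]
\end{prop}

\begin{proof}
Let $V=R/I_3$. Let $G\subset\mathrm{GL}(V)$ be the stabiliser of the flag $I_2/I_3\subset I_1/I_3\subset V$, and let $\p$ be its Lie algebra. The trivialisations of the tautological flag of vector bundles form a principal $G$-bundle over $(\C^2)^{[a,b,c]}$. Its total space is the scheme of solutions $(\alpha_1,\alpha_2,\iota)\in\p^2\times V$ of \eqref{eq:ADHM} in which $\iota$ generates $V$ (compare \cite{BE}). The linearisation of \eqref{eq:ADHM} is
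\[
L:\p^2\to\p,\qquad L(u_1,u_2)=[u_1,\alpha_2]+[\alpha_1,u_2].
\]
Hence $\dim T=\dim\ker L+c-\dim\p=c+\dim\coker L$.

Projection to the three diagonal blocks maps $\coker L$ onto the direct sum of the analogous cokernels for $R/I_1$, $I_1/I_2$ and $I_2/I_3$. The trace pairing identifies the dual of the cokernel for a module $M$ with $\End_R(M)$. The three lengths add up to $c$ and $\delta(R/I_1)=0$, which gives the bound.
\end{proof}

\section{An Equivariant Character Calculation}

\subsection{The weight spaces}

Let $\C^\times$ act on $\C^2$ by scalar multiplication. A submodule of $R^N$ is invariant exactly when it is graded. The quotient then splits into weight spaces $V=\bigoplus_{j\geq0}V_j$, and $\alpha_1,\alpha_2$ split into blocks
\[
\beta_j,\gamma_j:V_j\to V_{j+1}.
\]
Equation \eqref{eq:ADHM} becomes the difference equation
\begin{equation}\label{eq:DN}
\beta_{j+1}\gamma_j-\gamma_{j+1}\beta_j=0.
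\end{equation}
This is the counterpart of the complex discrete Nahm equation of \cite{Chan}, for a circle which rotates both coordinates. The blocks are rectangular wherever the dimension $h_j=\dim V_j$ jumps. Set $h_{-1}=0$ and $n=\sum h_j$.

The character of $V$ is $\chi(t)=\sum h_jt^j$. The deformation complex of the ADHM data is
\[
\End_\C(V)\longrightarrow\End_\C(V)^2\oplus\Hom(\C^N,V)\longrightarrow\End_\C(V).
\]
The character of its middle term, less those of the outer terms, is
\begin{equation}\label{eq:char}
N\chi(t)-(1-t^{-1})^2\chi(t)\chi(t^{-1}).
\end{equation}
The non-negative weights in \eqref{eq:char} count the data which flow into solutions of \eqref{eq:DN}. The next subsection makes this precise.

\subsection{The main calculation}

Let $X_h\subset P_N^n$ be the set of quotients $V$ with $\dim\m^jV/\m^{j+1}V=h_j$ for all $j$.

\begin{prop}\label{prop:cell}
If $R^N$ has a graded quotient with weight multiplicities $h$, then
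\[
\dim X_h\geq Nn-\frac12\sum_{j\geq0}(h_j-h_{j-1})^2.
\]
\end{prop}

\begin{proof}
Fix the graded vector space $V$. Let $E_w\subset\End_\C(V)$ consist of the maps which raise weights by at least $w$. Consider the triples
\[
(\alpha_1,\alpha_2,\iota)\in E_1^2\times\Hom(\C^N,V)
\]
which satisfy \eqref{eq:ADHM} and whose leading blocks $\C^N\to V_0$ and $(\beta_j,\gamma_j):V_j^2\to V_{j+1}$ are all surjective. Such triples exist by hypothesis. Surjectivity is an open condition and the commutator lies in $E_2$. So they form a set of dimension at least $2\dim E_1+Nn-\dim E_2$.

For such a triple, $\m^jV=\bigoplus_{i\geq j}V_i$, and $\iota$ generates $V$ by Nakayama's lemma. The triple therefore defines a point of $X_h$. An isomorphism between two such triples preserves each $\m^jV$, so it lies in $E_0$. Thus
\[
\dim X_h\geq Nn-\dim E_0+2\dim E_1-\dim E_2,
\]
which is the sum of the coefficients of the non-negative powers of $t$ in \eqref{eq:char}. Since $\dim E_w-\dim E_{w+1}=\sum_jh_jh_{j+w}$, the right side equals
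\[
Nn-\sum_jh_j^2+\sum_jh_jh_{j+1}=Nn-\frac12\sum_{j\geq0}(h_j-h_{j-1})^2.\qedhere
\]
\end{proof}

Now take $N=1$. Choose positive integers $e_1,\ldots,e_r$, the \emph{jumps}, and let $k$ be their sum. Define
\[
h_j=j+1\quad(0\leq j<k),\qquad h_{k-1+i}=k-e_1-\ldots-e_i\quad(1\leq i\leq r),
\]
and $h_j=0$ for larger $j$. The set of monomials $x^py^{j-p}$ with $0\leq p<h_j$ is closed under taking divisors, so it is a basis of a graded quotient of $R$. Proposition \ref{prop:cell} gives
\begin{equation}\label{eq:nD}
n=\frac{k(k+1)}2+\sum_{i=1}^r(i-1)e_i,\qquad
\dim X_h\geq D:=n-\frac12\Big(k+\sum_{i=1}^re_i^2\Big).
\end{equation}
Moreover, every $I\in X_h$ satisfies
\begin{equation}\label{eq:trap}
\m^k\supset I\supset\m^{k+r-1}.
\end{equation}

\subsection{Reducibility}

By \eqref{eq:trap}, ideals from several families $X_h$ are automatically nested if the intervals $[k,k+r-1]$ follow one another. The product of the families then embeds in $P^{\n}$. Table \ref{tab:ex} lists three such families.

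\begin{table}[H]
\begin{tabular}{|c|c|c|c|}
\hline
jumps & $[k,k+r-1]$ & $n$ & $D$\\
\hline
$1,2,3,4,5,6,7$ & $[28,34]$ & $406+112=518$ & $518-84=434$\\
\hline
$7,8,9,10$ & $[34,37]$ & $595+56=651$ & $651-164=487$\\
\hline
$8,7,6,5,4,3,2,1,1$ & $[37,45]$ & $703+92=795$ & $795-121=674$\\
\hline
\end{tabular}
\medskip
\caption{Three consecutive intervals}\label{tab:ex}
\end{table}

Adding the last column gives
\begin{equation}\label{eq:example}
\dim P^{(518,651,795)}\geq1595.
\end{equation}
The support point contributes two more parameters. So $S^{[518,651,795]}$ has dimension at least $1597$, while its principal component has dimension $1590$.

For general $N$ and $d$ it is simpler to use $r$ equal jumps of size $q$. Then \eqref{eq:nD} reads
\[
k=rq,\qquad n=\tfrac12r^2q(q+1),\qquad D=\left(1-\tfrac1r\right)n.
\]
The direct sum of $N$ copies of the graded quotient has multiplicities $Nh$. By Proposition \ref{prop:cell}, there is a family of submodules of colength $Nn$, lying between $\m^kR^N$ and $\m^{k+r-1}R^N$, of dimension at least $N^2D$. Take these families for $q=q_0+1,\ldots,q_0+d$. Their intervals follow one another, so for the resulting colengths $\n$,
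\begin{equation}\label{eq:asym}
\dim P_N^{\n}\geq N\left(1-\tfrac1r\right)(n_1+\ldots+n_d).
\end{equation}
Also $n_1/n_d\to1$ as $q_0\to\infty$. This leads to the first main result.

\begin{thm}\label{thm:red}
The scheme $S^{[518,651,795]}$ is reducible. More generally, for $N,d\geq1$ the following are equivalent:
\begin{enumerate}
\item $Q_N^{\n}(S)$ is irreducible for every $\n$ with $d$ entries;
\item $d=1$ or $(N,d)=(1,2)$.
\end{enumerate}
In every other case, the supremum of $\dim Q_N^{\n}(S)/n_d$ is $Nd$, and $Q_N^{\n}(\C^2)$ has an elementary component for infinitely many $\n$ with $d$ entries.
\end{thm}

\begin{proof}
The first assertion was shown above, and (2) implies (1) by \cite{EL,GRS}. Suppose that (2) fails, which means that $Nd>N+1$. By \eqref{eq:asym}, the supremum is at least $Nd$. The principal component has ratio $N+1$, so (1) fails.

By (F1), an elementary component has dimension at most $2+\sum(N\nu-1)$, where $\nu$ runs over the distinct non-zero entries of $\n$. If there is one such entry, this is $Nn_d+1<Nd\,n_d$. If there are several, it is at most $N\sum\nu<Nd\,n_d$.

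Now apply (F3) at a general point of any component. All nearby chains have the same number of support points, so each factor lies only on elementary components. The ratio of the dimension to $n_d$ is therefore a weighted average of the same ratios for elementary components. Each of those is less than $Nd$. Hence the supremum equals $Nd$, and finitely many elementary components cannot account for it.
\end{proof}

\section{The Centraliser of a Commuting Pair}

To use Proposition \ref{prop:tangent}, we need to know which modules have $\delta\leq1$. The equality $\delta=0$ was studied by Neubauer and Saltman \cite{NS}. The argument below does not rely on their results. It begins with a normal form.

\begin{lem}\label{lem:jordan}
Let $x$ be a nilpotent operator on a finite-dimensional space $V$. Let $\Sigma\subset\ker x$ and $U\subset(V/xV)^*$ be subspaces. Then there is a decomposition $V=\bigoplus B_i$ into Jordan blocks such that $\Sigma$ is the sum of some of the lines $\ker(x|_{B_i})$ and $U$ is the sum of some of the lines $(B_i/xB_i)^*$.
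\end{lem}

\begin{proof}
By induction it is enough to split off one block compatibly with $\Sigma$ and $U$. Let $r$ be the size of the largest block. Given $v\in V$ and $\eta\in V^*$ with $\eta(x^{r-1}v)\neq0$, we have
\[
V=\C[x]v\oplus(\eta\,\C[x])^\perp.
\]
Put $s=x^{r-1}v$ and $\xi=\eta x^{r-1}$. The splitting is compatible with $\Sigma$ if $s\in\Sigma$ or $\eta(\Sigma)=0$. It is compatible with $U$ if $\xi\in U$ or $U(v)=0$.

The formula $\langle\xi,s\rangle=\eta(x^{r-1}v)$ defines a perfect pairing between $V^*x^{r-1}$ and $x^{r-1}V$. Put $\Sigma_0=\Sigma\cap x^{r-1}V$ and $U_0=U\cap V^*x^{r-1}$. For given $s$, we can choose $v$ with $U(v)=0$ whenever $s\in U_0^\perp$. For given $\xi$, we can choose $\eta$ with $\eta(\Sigma)=0$ whenever $\xi\in\Sigma_0^\perp$.

Take a basis of $x^{r-1}V$ which contains bases of both $\Sigma_0$ and $U_0^\perp$. Let $s$ be one of its vectors and $\xi$ the corresponding dual vector. Then $s\in\Sigma_0$ or $\xi\in\Sigma_0^\perp$, and also $\xi\in U_0$ or $s\in U_0^\perp$. So both compatibilities can be met.
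\end{proof}

\begin{prop}\label{prop:delta}
Let $M\neq0$ be a module of finite length supported at the origin. If $\delta(M)\leq1$, then $M$ is cyclic or cocyclic.
\end{prop}

\begin{proof}
Suppose not, and call a counterexample of least length \emph{bad}. Badness is preserved by duality and by linear changes of the coordinates $x,y$. A bad module is indecomposable. Indeed, there are non-zero maps in both directions between any two non-zero modules supported at the origin, so their direct sum has $\delta\geq2$.

I will use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] Let $M_t$ be a polynomial family of commuting pairs with $M_0$ bad. Suppose that $M_t/\m M_t$ and the subspace of $M_t$ killed by $\m$ have dimension at least $2$ for all $t$. Then $M_t$ is bad for general $t$. In particular, it is supported at the origin.
\end{itemize}
To see this, note that $\delta(M_t)\leq1$ for general $t$. Since $\delta$ is additive and non-negative, the summand of $M_t$ at the origin is a counterexample. By minimality it is all of $M_t$.

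Let $M$ be bad. Choose $2$-dimensional subspaces $\Sigma\subset\soc M$ and $U\subset(M/\m M)^*$, and apply Lemma \ref{lem:jordan} to write
\[
M=\bigoplus_i\C[x]/(p_i),\qquad p_i=x^{\lambda_i}.
\]
Give the mark $\Sigma$ to the two blocks which contribute to $\Sigma$, and the mark $U$ to the two blocks which contribute to $U$. Every block is marked. Otherwise we could add to $y$ a multiple $t$ of the projection onto an unmarked block. This gives $y$ a non-zero trace, contrary to $(*)$.

The component of $y$ from block $i$ to block $j$ is multiplication by
\begin{equation}\label{eq:y}
q_{ji}\quad\text{if }\lambda_j\leq\lambda_i,\qquad\qquad(p_j/p_i)\,q_{ji}\quad\text{if }\lambda_j\geq\lambda_i,
\end{equation}
for some $q_{ji}\in\C[x]$. The conditions $Uy=0$ and $y\Sigma=0$ say that
\begin{equation}\label{eq:marks}
q_{ji}(0)=0\quad\text{if}\quad
\begin{cases}
j\text{ is marked }U\text{ and }\lambda_j\leq\lambda_i,\text{ or}\\
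i\text{ is marked }\Sigma\text{ and }\lambda_j\geq\lambda_i.
\end{cases}
\end{equation}

Let $r=\max\lambda_i$ and fix $s$ with $1\leq s<r$. For every block with $\lambda_i>s$, replace $p_i$ by $x^{\lambda_i-1}(x-t)$. We still have $p_j\mid p_i$ whenever $\lambda_j\leq\lambda_i$. So \eqref{eq:y}, with the same $q_{ji}$, defines a family $M_t$. It is not supported at the origin when $t\neq0$.

Deform $U$ to the span of the evaluations at $x=0$ on the blocks marked $U$. Deform $\Sigma$ to the span of the vectors $p_i/x$ in the blocks marked $\Sigma$. Both are killed by $x$, so by $(*)$ they are not both killed by $y$. For $\lambda_j>\lambda_i$, the polynomial $p_j/p_i$ vanishes at $x=0$ unless $(\lambda_i,\lambda_j)=(s,s+1)$. In view of \eqref{eq:marks}, there are only two possibilities:
\begin{itemize}
\item $Uy\neq0$, which requires a block of size $s+1$ marked $U$ and a block of size $s$ not marked $\Sigma$;
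\item $y\Sigma\neq0$, which requires a block of size $s+1$ marked $\Sigma$ and a block of size $s$ not marked $U$.
\end{itemize}
So for each $s<r$ there are blocks of sizes $s$ and $s+1$ with a common mark, and the shorter one has no other mark.

Each mark is on exactly two blocks, so $r\leq3$. If $r=3$, there are exactly four blocks, of sizes $3,2,2,1$, and each has a single mark. In all cases $x^2$ has rank at most $1$. By symmetry, $y^2$ also has rank at most $1$ on every bad module.

Suppose that $r=3$. After dualising if necessary, the blocks have generators $u_3,u_2$ marked $U$ and $w_2,w_1$ marked $\Sigma$, where the subscript is the size. Define a $\C[x]$-linear map $f$ by
\[
u_3\mapsto w_2,\qquad u_2\mapsto xu_3,\qquad w_2\mapsto w_1,\qquad w_1\mapsto0.
\]
Then $Uf=0$ and $f\Sigma=0$, so by $(*)$ the pair $(x,y+tf)$ is bad for general $t$. But $f^2u_3=w_1$ and $f^2u_2=xw_2$. Hence $(y+tf)^2$ has rank at least $2$ for general $t$, a contradiction.

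Thus $x^2M=0$. The same holds for every linear form, so $\m^2M=0$. A socle element outside $\m M$ would split off, so $\soc M=\m M$. Write $M=V_0\oplus V_1$ as a vector space with $V_1=\m M$. Both summands have dimension at least $2$. Since $\End_R(M)$ contains the identity and $\Hom_\C(V_0,V_1)$,
\[
1\geq\delta(M)\geq(\dim V_0-1)(\dim V_1-1).
\]
So both dimensions equal $2$. By $(*)$, we may deform $x,y:V_0\to V_1$ to a general pair of $2\times2$ matrices and still have a bad module. Then $x^{-1}y$ is diagonalisable on $V_0$, so the module decomposes. This is the final contradiction.
\end{proof}

Cyclic and cocyclic modifications of a fixed ideal have few moduli. This can be seen by considering two of them at once.

\begin{lem}\label{lem:half}
Let $1\leq a<b<c$ and $J\in P^b$. Put
\begin{align*}
F_-(J)&=\{I\in P^a: I\supset J\text{ and }I/J\text{ is cyclic}\},\\
F_+(J)&=\{I\in P^c: I\subset J\text{ and }J/I\text{ is cocyclic}\}.
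\end{align*}
Then
\[
\dim F_-(J)\leq\frac{b-1}2,\qquad\dim F_+(J)\leq\frac{b-1}2+2(c-b).
\]
\end{lem}

\begin{proof}
In a module of length $t$, the cyclic submodules of length $\ell$ form a set of dimension at most $t-\ell$. The reason is that each has an $\ell$-dimensional set of generators, and these sets are disjoint.

Let $\ell=b-a$. Stratify the pairs $(I,I')\in F_-(J)^2$ by the length $t\leq2\ell$ of $(I+I')/J$. The ideal $I+I'$ is contained in $\m$, so it lies in $P^{b-t}$ with $b-t\geq1$. Once it is fixed, $I/J$ and $I'/J$ are cyclic submodules of a module of length $t$. By (F1), the stratum has dimension at most
\[
(b-t-1)+2(t-\ell)\leq b-1.
\]

Now let $\ell=c-b$. Stratify $F_+(J)^2$ by the length $t\leq2\ell$ of $J/(I\cap I')$. Once $I\cap I'\in P^{b+t}$ is fixed, $(J/I)^*$ and $(J/I')^*$ are cyclic submodules of $(J/(I\cap I'))^*$. The stratum has dimension at most
\[
(b+t-1)+2(t-\ell)\leq b-1+4\ell.\qedhere
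\]
\end{proof}

\section{A Non-reduced Component}

The second main result can now be proved.

\begin{thm}\label{thm:nonred}
\leavevmode
\begin{enumerate}
\item There are integers $a<b<c$ with $a\leq518$, $b\leq651$ and $c-b\leq144$ such that $(\C^2)^{[a,b,c]}$ has a generically non-reduced elementary component.
\item Put $n_0=0$, and suppose that there are indices $i<j<k$ with
\[
n_i-n_{i-1}\geq518,\qquad n_j-n_{j-1}\geq651,\qquad n_k-n_{k-1}\geq144.
\]
Then $S^{[\n]}$ is reducible and has a generically non-reduced component.
\end{enumerate}
\end{thm}

\begin{proof}
Call a triple $0\leq a\leq b\leq c$ \emph{large} if
\[
c\geq2,\qquad b\leq651,\qquad c-b\leq144,\qquad\dim P^{(a,b,c)}\geq2c-2.
\]
The triple $(518,651,795)$ is large by \eqref{eq:example}. Every large triple has $2\leq a<b<c$. Otherwise a chain would be determined by $I_3$ and at most one ideal of smaller colength, and (F1) would give $\dim P^{(a,b,c)}\leq2c-3$.

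Choose a large triple with $a$ minimal and, subject to this, with $c$ minimal. Let $\Pi$ be an irreducible component of $P^{(a,b,c)}$ of maximal dimension, and write
\[
\dim\Pi=2c-2+\epsilon,\qquad\epsilon\geq0.
\]
The translates of the chains in $\Pi$ form a closed irreducible subset $Y\subset(\C^2)^{[a,b,c]}$ of dimension $2c+\epsilon$. For a general point $(I_1,I_2,I_3)$ of $\Pi$, put
\[
M_1=I_1/I_2,\qquad M_2=I_2/I_3.
\]

\smallskip
\emph{Step 1: $Y$ is an irreducible component.} Let $Y'$ be a component containing $Y$. Suppose that its general chain has $s\geq2$ support points, with length vectors $(a_j,b_j,c_j)$. These satisfy $a_j\leq a$, $b_j\leq b$, $c_j-b_j\leq c-b$ and $c_j<c$. None of them is large, by minimality. Therefore
\[
2+\dim P^{(a_j,b_j,c_j)}\leq2c_j,
\]
an inequality which also holds when $c_j=1$. By (F3), $\dim Y'\leq2c\leq\dim Y$. So $Y'=Y$, contradicting $s\geq2$. Hence $Y'$ consists of translates of chains in $P^{(a,b,c)}$, and $Y'=Y$ because $\dim\Pi$ is maximal.

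\smallskip
\emph{Step 2: $\epsilon\leq1$.} I compare socles with generators, as Ellingsrud and Str{\o}mme \cite{ES} did for $P^n$. Let $\Pi^\circ\subset\Pi$ be the dense open set on which $\dim I_1/\m I_1$ takes its general value $\mu$. Consider the chains
\[
I'\supset I_1\supset I_2\supset I_3
\]
with $(I_1,I_2,I_3)\in\Pi^\circ$ and $\dim I'/I_1=1$. The choice of $I'$ is that of a line in $\soc(R/I_1)$. By (F2), these chains form a set of dimension $\dim\Pi+\mu-2$.

Map this set to $P^{(a-1,b,c)}$ by forgetting $I_1$. The forgotten ideal is determined by a hyperplane in $I'/\m I'$, and $\dim I'/\m I'\leq\mu+1$. So the fibres have dimension at most $\mu$, and
\[
\dim P^{(a-1,b,c)}\geq\dim\Pi-2=2c-4+\epsilon.
\]
The triple $(a-1,b,c)$ is not large, so the left side is at most $2c-3$. Thus $\epsilon\leq1$.

\smallskip
Suppose now, for a contradiction, that the scheme is generically reduced along $Y$. It is then smooth at a general point of $Y$, and by translation at a general point of $\Pi$.

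\smallskip
\emph{Step 3: $M_1$ is cyclic and $M_2$ is cocyclic.} Proposition \ref{prop:tangent} and Step 2 give
\[
\delta(M_1)+\delta(M_2)\leq\epsilon\leq1.
\]
By Proposition \ref{prop:delta}, each of the two modules is cyclic or cocyclic.

Map $\Pi$ to $P^a\times P^c$ by forgetting $I_2$. The fibre through $(I_1,I_2,I_3)$ lies in a Quot scheme of $I_1/I_3$, whose tangent space at that point is $\Hom_R(M_2,M_1)$. Hence
\[
\dim\Hom_R(M_2,M_1)\geq(2c-2)-(a-1)-(c-1)=\dim M_1+\dim M_2.
\]
If $M_2$ were cyclic, the left side would be at most $\dim M_1$. If $M_1$ were cocyclic, it would be at most $\dim M_2$, by duality. Both modules are non-zero, so neither can happen. This proves the claim.

\smallskip
\emph{Step 4: the contradiction.} Let $B\subset P^b$ be the image of $\Pi$ under the map which remembers only $I_2$. By Step 3, a dense open subset of $\Pi$ has its fibre over $J\in B$ inside $F_-(J)\times F_+(J)$. For general $J\in B$, Lemma \ref{lem:half} gives
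\begin{align*}
2c-2\leq\dim\Pi&\leq\dim B+\dim F_-(J)+\dim F_+(J)\\
&\leq(b-1)+\frac{b-1}2+\frac{b-1}2+2(c-b)=2c-2.
\end{align*}
So equality holds throughout. Thus $B=P^b$ and $\dim F_-(J)=(b-1)/2>0$ for general $J$. But by (F1) a general $J$ has $R/J\cong\C[z]/(z^b)$, and this ring has only one ideal of colength $a$. This contradiction proves (1).

\smallskip
For (2), take a general chain $Z_1\subset Z_2\subset Z_3$ in $Y$. Every point of $(\C^2)^{[a,b,c]}$ near it is singular. Place this chain at a point of $S$. Extend it to a chain with $d$ terms, by repeating terms and starting with empty ones, so that the length increases only at $i$, $j$ and $k$. Repetition does not change the nested Hilbert scheme. The three increments are $a\leq518$, $b-a\leq651$ and $c-b\leq144$. We can therefore reach the length vector $\n$ by adding distinct reduced points of $S$, each entering the chain at a suitable step.

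By (F3), each added point contributes a smooth factor. So $S^{[\n]}$ has a non-empty analytic open set consisting of singular points. Any component meeting this set is generically non-reduced. It differs from the principal component, which is generically smooth.
\end{proof}

\section{Final Remarks}

The results of this paper are as follows.
\begin{enumerate}
\item Three-step nested Hilbert schemes of a smooth surface can be reducible. Infinitely many of them have elementary components, and the ratio of their dimension to $n_3$ has supremum $3$.
\item They can have generically non-reduced components. By \cite{Fog,GRS}, neither reducibility nor such components occur with fewer steps.
\item In every rank $N\geq2$, nested Quot schemes of a surface can be reducible with two steps.
\end{enumerate}

The component in Theorem \ref{thm:nonred}(1) comes from a minimality argument. Its lengths are bounded and its dimension is $2c$ or $2c+1$, but I have not identified its general chain. I also do not know whether the product of the families in Table \ref{tab:ex} sweeps out a component or lies inside a larger one. The lengths in that table are not claimed to be the smallest possible.

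Two further questions seem natural. Is every non-principal component of a nested Hilbert scheme of a surface generically non-reduced? Can a two-step nested Hilbert scheme, although irreducible, have embedded components? The arguments here decide neither.

\end{document}
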